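# Sieve manifolds realize exactly the Markov interface conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Exner and Khrabustovskyi showed that Neumann Laplacians on two domains joined by many short passages can converge to a Laplacian with a non-local δ′ condition whose kernel is continuous, positive and symmetric. We determine all limits of their construction, in every dimension $n\ge2$. They are exactly the self-adjoint interface conditions that generate a conservative Markov semigroup. Each is attained in the norm resolvent sense with identical round passages. For separated passages of arbitrary cross-section we also prove a necessary and sufficient convergence criterion and operator-norm estimates of optimal order in the passage length.

## 1. Introduction

### 1.1 Setting

We use the geometry of [EK]. Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a bounded Lipschitz domain, and put
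$$\Gamma=\Omega\cap\{x_n=0\}\ne\emptyset,\qquad \Omega^\pm=\Omega\cap\{\pm x_n>0\},\qquad G=\Omega^+\cup\Omega^-.$$
Let $\Sigma=\Gamma^+\sqcup\Gamma^-$ consist of the two sides of $\Gamma$. As in [EK], we assume that the embedding $H^1(G)\to L^2(G)$ and the trace $\gamma:H^1(G)\to L^2(\Sigma)$ are compact.

Functions are real-valued. We write $\mathcal D(u,v)=\int_G\nabla u\cdot\nabla v$, and $\mathfrak a[u]=\mathfrak a(u,u)$ for any form $\mathfrak a$. The $L^2(X)$ norm is $\|\cdot\|_X$, and $|X|$ is volume or area. For $Q\subset\Sigma$, $\sigma_Q$ is the normalized surface measure on $Q$, and $\varphi_Q=\int\varphi\,d\sigma_Q$.

A **sieve** $M$ is obtained from $G$ by attaching finitely many passages $T_e=D_e\times(0,h_e)$. Here $D_e\subset\mathbb R^{n-1}$ is a bounded Lipschitz domain and $h_e\le1$. The two ends of $T_e$ are glued isometrically to holes $D_e^\pm\subset\Gamma^\pm$. The holes are pairwise disjoint in $\Sigma$, and $D_e^+$ may be far from $D_e^-$. Put $T=\bigcup T_e$ and $h=h(M)=\max h_e$.

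Let $H_M$ be the Neumann Laplacian, with form $\int_M|\nabla v|^2$ on $H^1(M)$, and let $R_M=(H_M+1)^{-1}$. Let $J:L^2(M)\to L^2(G)$ be restriction, so that $J^*$ is extension by zero. For a self-adjoint $A\ge0$ in $L^2(G)$ put $R_A=(A+1)^{-1}$ and
$$\operatorname{dist}(M,A)=\|R_M-J^*R_AJ\|.$$
We write $M_k\to A$ if $\operatorname{dist}(M_k,A)\to0$. For compact $R_A$, the min–max principle gives the eigenvalue bound
$$\sup_j\big|(1+\lambda_j(H_M))^{-1}-(1+\lambda_j(A))^{-1}\big|\le\operatorname{dist}(M,A).$$

### 1.2 Previous results

Let $\kappa_e=|D_e|/h_e$, and let $d_e$ be the circumradius of $D_e$. The main theorem of Exner and Khrabustovskyi [EK, Theorem 2.1] concerns families of sieves with the following properties.

* **(E1)** The circumcentres $x_e^\pm$ of the holes are centres of disjoint half-balls in $\Omega^\pm$ standing on $\Gamma$, of radii $\rho_e^\pm>d_e$. Also $h\to0$ and $\max\rho_e^\pm\to0$.
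* **(E2)** $\kappa_e\le C(\rho_e^\pm)^{n-1}$.
* **(E3)** The inradius and the first positive Neumann eigenvalue of $d_e^{-1}D_e$ are uniformly bounded below.
* **(E4)** $\max(\rho_e^\pm)^{n-1}d_e^{2-n}\to0$, with $|\log d_e|$ in place of $d_e^{2-n}$ if $n=2$.
* **(E5)** $\sum\kappa_e\delta_{(x_e^+,x_e^-)}\to K(x,y)\,dx\,dy$ weakly, where $K\in C(\overline\Gamma\times\overline\Gamma)$ is positive and symmetric.

Let $A_K$ be the operator with form $\mathcal D[u]+\iint K(x,y)(u^+(x)-u^-(y))^2dx\,dy$. Their theorem says that $Jf_k\rightharpoonup f$ and $\|f_k\|_T\to0$ imply $JR_{M_k}f_k\rightharpoonup R_{A_K}f$ in $H^1(G)$. They also realize every such $K$ by an example. They give no rate. To my knowledge this is the best previous result for this model.

Four results on related models are relevant.

* For sieves cut out of a Euclidean domain, Dal Maso, Franzina and Zucco [DFZ] classified the limits. Only *local* conditions $\int(u^+-u^-)^2d\mu$ occur.
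* For Euclidean sieves and local δ′ limits, Khrabustovskyi [Kh] proved operator estimates. They require holes of capacity $O(\rho^{n-1})$, the regime opposite to (E4), and the bound contains the term $h^{1/2}$.
* Anné and Post [AP] proved norm resolvent convergence for handles attached in the interior of a manifold, in the regimes where the handles fade or produce adhesion.
* Camar-Eddine and Seppecher [CS] identified the Mosco closure of the bulk energies $\int\alpha(x)|\nabla u|^2$, $n\ge3$, in terms of Dirichlet forms. Their theorem and their reduction to elementary interactions are the model for Theorem 1.

### 1.3 All limits

Call a self-adjoint $A\ge0$ in $L^2(G)$ a **Markov interface Laplacian** if:

1. $\operatorname{dom}A\subset H^1(G)$, and $(Au,w)=\mathcal D(u,w)$ for all $u\in\operatorname{dom}A$ and $w\in\ker\gamma$;
2. $e^{-tA}$ preserves positivity and $e^{-tA}1=1$, for all $t>0$.

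The first condition says only that $A$ acts as $-\Delta$, with Neumann conditions on $\partial\Omega$.

A sieve is **round** if its passages are congruent circular cylinders. Its **size** is the sum of their length, their radius and the total area of the holes. Put $\varphi^\#=\min(\max(\varphi,0),1)$.

**Theorem 1.** *For a self-adjoint $A\ge0$ in $L^2(G)$ the following are equivalent.*

*(i) There are sieves $M_k$ with $h(M_k)\to0$ such that $JR_{M_k}J^*\to R_A$ in the weak operator topology.*

*(ii) There are round sieves $M_k$, with size tending to zero, such that $M_k\to A$.*

*(iii) $A$ is a Markov interface Laplacian.*

*(iv) The form of $A$ is $\mathcal D[u]+\mathfrak q[\gamma u]$ on $\{u\in H^1(G):\mathfrak q[\gamma u]<\infty\}$, where $\mathfrak q:L^2(\Sigma)\to[0,\infty]$ is a quadratic form with $\mathfrak q[1]=0$ and $\mathfrak q[\varphi^\#]\le\mathfrak q[\varphi]$.*

*Moreover, every sequence of sieves with $h\to0$ has a subsequence converging to such an operator.*

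The form in (iv) is closed whenever $\mathfrak q$ is lower semicontinuous on $L^2(\Sigma)$. Hence the following are all realized, as are their sums:

* $\iint_{\Sigma\times\Sigma}K(x,y)(\varphi(x)-\varphi(y))^2dx\,dy$ for any measurable $K\ge0$, including the fractional kernels $|x-y|^{1-n-2s}$;
* the Wentzell terms $\int_\Gamma|\nabla\varphi^\pm|^2$;
* the constraint $\varphi^+=\varphi^-\circ\Phi$, for any measure-preserving map $\Phi$ of $\Gamma$.

Thus couplings within one side occur, although every passage joins opposite sides. Dirichlet conditions and non-zero δ-potentials never occur.

For boundary conditions on smooth domains, the description (iv) of Markovian extensions is due to Posilicano [P], following Fukushima [F]. We prove the version we need. The new assertion is the equivalence with (i) and (ii).

### 1.4 A convergence criterion and rates

Suppose we are given pairwise disjoint half-balls $Y_e^\pm\subset\Omega^\pm$ with centres $x_e^\pm$, radii $\rho_e^\pm\le1$, flat faces $B_e^\pm\subset\Gamma^\pm$ and spherical faces $S_e^\pm$. Suppose that $D_e^\pm$ lies within distance $\rho_e^\pm/4$ of $x_e^\pm$. Put
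$$\rho=\max\rho_e^\pm,\qquad Y_e=Y_e^+\cup Y_e^-,\qquad Y=\bigcup Y_e,$$
and let $X_e$ be the cell formed by $Y_e$ and $T_e$. As in [Kh], define the conductance
$$c_e=\min\big\{\|\nabla\psi\|_{X_e}^2:\ \psi\in H^1(X_e),\ \psi=1\text{ on }S_e^+,\ \psi=0\text{ on }S_e^-\big\}.$$
The sieve, with these half-balls, is **$\Lambda$-admissible** if $c_e\le\Lambda|B_e^\pm|$ for all $e$ and both signs. Nothing is assumed about the shape of $D_e$ or the ratio $d_e/h_e$.

Let $\mathcal M_\Lambda$ be the set of non-negative measures on $\Gamma\times\Gamma$ whose two marginals are at most $\Lambda\,dx$. Viewed on $\overline\Gamma\times\overline\Gamma$, this set is weakly compact. For $\mu\in\mathcal M_\Lambda$ put
$$\mathfrak q_\mu[\varphi]=\int(\varphi^+(x)-\varphi^-(y))^2d\mu(x,y)\le4\Lambda\|\varphi\|_\Sigma^2 .$$
Let $A_\mu$ have form $\mathcal D[u]+\mathfrak q_\mu[\gamma u]$, and let $R_\mu=R_{A_\mu}$. An admissible sieve defines the measure
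$$\mu_M=\sum_ec_e\,\sigma_{B_e^+}\otimes\sigma_{B_e^-}\in\mathcal M_\Lambda .$$

To compare $\mu,\nu\in\mathcal M_\Lambda$, take a finite partition $\mathcal P$ of $\Gamma$ into Borel sets of positive area and diameter at most $t\le1$. Put $m_{QQ'}=(\nu-\mu)(Q\times Q')$ and
$$\omega=\sum_{Q\in\mathcal P}\frac{1_Q}{|Q|}\sum_{Q'\in\mathcal P}\big(|m_{QQ'}|+|m_{Q'Q}|\big),\qquad \Delta_{\mathcal P}(\nu,\mu)=\sup_{\|\varphi\|_{H^1(\Gamma)}\le1}\int_\Gamma\omega\varphi^2 .$$
Then $\Delta_{\mathcal P}\le\|\omega\|_\infty\le4\Lambda$.

**Theorem 2.** *There are a constant $C=C(\Omega,\Lambda)$ and a bounded function $\eta$, depending only on $\Omega$ and with $\eta(0+)=0$, such that the following holds for $\Lambda$-admissible sieves.*

*(a) With $\delta=h+\rho+\eta(\rho)$ and the explicit corrector $L$ of (8),*
$$\operatorname{dist}(M,A_{\mu_M})\le C\delta,\qquad \|R_MJ^*f-LR_{\mu_M}f\|_{H^1(M)}\le C\delta^{1/2}\|f\|.$$

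*(b) A sequence with $h+\rho\to0$ converges if and only if the measures $\sum c_e\delta_{(x_e^+,x_e^-)}$ converge weakly. Their limit $\mu$ then lies in $\mathcal M_\Lambda$, and $M_k\to A_\mu$.*

*(c) If $\Omega^\pm$ are Lipschitz domains, then $\eta(\rho)\le C\rho$, and for all $\mu\in\mathcal M_\Lambda$ and all $\mathcal P$,*
$$\operatorname{dist}(M,A_\mu)\le C\big(h+\rho+t+\Delta_{\mathcal P}(\mu_M,\mu)\big).$$

*(d) For every $A$, $\operatorname{dist}(M,A)\ge C^{-1}\big(\sum c_eh_e^2\big)^{1/2}$.*

Put $q_e=|D_e|^{-(n-2)/(n-1)}$ if $n\ge3$, and $q_e=\log(1/|D_e|)$ if $n=2$. Let $\theta=\max\kappa_eq_e$.

**Corollary 3.** *(a) Conditions (E1)–(E5) are a special case of Theorem 2(b). They give $M_k\to A_K$, which implies [EK, Theorem 2.1].*

*(b) Let $\Omega^\pm$ and $\Gamma$ be Lipschitz domains and let $K$ be Lipschitz. For the example of [EK, §3] with small grid size $\varepsilon$,*
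$$C^{-1}h\le\operatorname{dist}(M,A_K)\le C(h+\varepsilon+\theta),$$
*where $C$ also depends on $K$. If $h\ge\varepsilon$, the error has exact order $h$.*

Optimality is claimed only for the term $h$. Theorem 1 carries no rate.

## 2. General facts

**A variational identity.** Let $\mathfrak a\ge0$ be a closed form with resolvent $R$, and put $\|w\|_{\mathfrak a}^2=\mathfrak a[w]+\|w\|^2$. For all $w\in\operatorname{dom}\mathfrak a$,
$$(Rf,f)=2(f,w)-\|w\|_{\mathfrak a}^2+\|w-Rf\|_{\mathfrak a}^2. \tag{1}$$

For a bounded form $\mathfrak q\ge0$ on $L^2(\Sigma)$, let $R_{\mathfrak q}$ be the resolvent of the form $\mathcal D[u]+\mathfrak q[\gamma u]$. Put $S_M=JR_MJ^*$.

**Lemma 4.** *(a) The self-adjoint operators $S$ on $L^2(G)$ with $\|Sf\|_{H^1}\le\|f\|$ form a relatively compact set in operator norm. This set contains every $S_M$ and every $R_{\mathfrak q}$.*

*(b) If uniformly bounded forms $\mathfrak q_k\ge0$ converge pointwise to $\mathfrak q$, then $\|R_{\mathfrak q_k}-R_{\mathfrak q}\|\to0$.*

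*Proof.* (a) All these operators map the unit ball into one compact set. Let $\Pi_m\to1$ strongly be finite-rank orthogonal projections. Then $\|S-\Pi_mS\Pi_m\|\le2\|(1-\Pi_m)S\|\to0$ uniformly in $S$. So the set is totally bounded. The last assertion follows by testing the resolvent equation with its solution.

(b) We have $((R_{\mathfrak q}-R_{\mathfrak q_k})f,g)=(\mathfrak q_k-\mathfrak q)(\gamma R_{\mathfrak q}f,\gamma R_{\mathfrak q_k}g)$. For $\|f\|,\|g\|\le1$ the two traces lie in a fixed compact set, on which the convergence is uniform. ∎

**Mass in the passages.** Integration along the passages gives, as in [EK],
$$\|v\|_T^2\le2h\sum_e\|v\|_{D_e^+}^2+2h^2\|\nabla v\|_T^2. \tag{2}$$
Let $\alpha(M)=\sup\|v\|_T/\|v\|_{H^1(M)}$. Then $\|(1-J^*J)R_M\|\le\alpha(M)$. By self-adjointness, (2) and the trace inequality,
$$\|S_M-R_A\|\le\operatorname{dist}(M,A)\le\|S_M-R_A\|+2\alpha(M),\qquad\alpha(M)\le Ch^{1/2}. \tag{3}$$

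**The function $\eta$.** For $f\in L^2(G)$ and $g\in L^2(\Sigma)$, let $u\in H^1(G)$ solve
$$\langle u,w\rangle_{H^1}=(f,w)+(g,\gamma w)\qquad(w\in H^1(G)).$$
Let $G_t$ be the set of points of $G$ within distance $t$ of $\partial G$. Define
$$\eta(t)=\sup\{\|\nabla u\|_{G_t}^2:\|f\|^2+\|g\|^2\le1\}.$$
The map $(f,g)\mapsto u\in H^1(G)$ is the adjoint of the compact map $w\mapsto(w,\gamma w)$. It is therefore compact, and $\eta(0+)=0$.

For Lipschitz domains we use the theorem of Jerison and Kenig [JK] (see [M] for disconnected boundaries). It states that a harmonic $H^1$ function on a bounded Lipschitz domain with normal derivative $g\in L^2$ satisfies two bounds. The non-tangential maximal function of its gradient, and the tangential gradient of its trace, both have $L^2$ norm at most $C\|g\|$.

Apply this to $u$ minus the Newtonian potential of $f-u$, which lies in $H^2$. For Lipschitz $\Omega^\pm$ we obtain
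$$\eta(t)\le Ct,\qquad\|\gamma u\|_{H^1(\Sigma)}\le C(\|f\|+\|g\|). \tag{4}$$
For $\mu\in\mathcal M_\Lambda$, the function $u=R_\mu f$ solves the above problem with $(g,\cdot)=-\mathfrak q_\mu(\gamma u,\cdot)$, so $\|g\|\le C\|f\|$.

## 3. Estimates in one cell

Let $M$ be $\Lambda$-admissible, and let $\psi_e$ be the minimizer defining $c_e$. Then $0\le\psi_e\le1$, and
$$\int_{X_e}\nabla\psi_e\cdot\nabla w=0\quad\text{if }w\in H^1(X_e)\text{ vanishes on }S_e^+\cup S_e^-. \tag{5}$$
Let $W_e$ be the union of the two outer half-shells $\{x\in Y_e^\pm:|x-x_e^\pm|>\rho_e^\pm/2\}$.

**Lemma 5.**

*(a) $|D_e|\le(h+2\rho)c_e$.*

*(b) $\|\nabla\psi_e\|_{W_e}^2\le C\rho c_e$.*

*(c) $\kappa_e^{-1}\le c_e^{-1}\le\kappa_e^{-1}+C_nq_e$, with $C_n$ depending only on $n$.*

*Proof.* (a) For $y\in D_e$, continue the segment $\{y\}\times(0,h_e)$ perpendicularly to $\Gamma$ until it meets $S_e^+$ and $S_e^-$. This path has length at most $h+2\rho$, and for almost every $y$ the function $\psi_e$ changes by $1$ along it. Apply Cauchy–Schwarz and integrate over $y$.

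(b) For $0\le s\le1$, test (5) with $\min(\psi_e,s)-s\psi_e$. This gives
$$\|\nabla\min(\psi_e,s)\|_{X_e}^2=sc_e .$$
Work in $Y_e^-$ and put $r=\rho_e^-$. The even reflection of $\psi_e$ is harmonic and non-negative in $r/4<|x-x_e^-|<r$. Let $m$ and $m'$ be its minimum and maximum on the sphere of radius $r/2$. Harnack's inequality gives $m'\le Cm$.

The function $\min(\psi_e,m)$ equals $m$ at radius $r/2$ and $0$ at radius $r$. Its energy $mc_e$ is therefore at least $C^{-1}m^2r^{n-2}$. Hence $m'\le Cc_er^{2-n}\le Cr$.

By the maximum principle, $\psi_e\le m'$ in the outer half-shell. Its energy there is thus at most $m'c_e\le Crc_e$. The same argument applies to $1-\psi_e$ in $Y_e^+$.

(c) The function that is linear along $T_e$ and constant on $Y_e^\pm$ shows $c_e\le\kappa_e$.

Let $a^\pm$ be the mean of $\psi_e$ over $D_e^\pm$. Cauchy–Schwarz gives $|a^+-a^-|^2\le\kappa_e^{-1}\|\nabla\psi_e\|_{T_e}^2$. Next,
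$$|a^-|^2\le Cq_e\|\nabla\psi_e\|_{Y_e^-}^2 .$$
To see this, extend $\psi_e|_{Y_e^-}$ by zero to the half-space. For $n\ge3$, use Hölder's inequality and the Sobolev trace inequality with exponent $2(n-1)/(n-2)$. For $n=2$, the trace has $H^{1/2}(\mathbb R)$ norm at most $C\|\nabla\psi_e\|_{Y_e^-}$. The hole is an interval of length $\ell\le1/2$, so
$$\|\sigma_{D_e^-}\|_{H^{-1/2}}^2\le C\int_{\mathbb R}\frac{\min(1,(\ell\xi)^{-2})}{1+|\xi|}\,d\xi\le C\log(1/\ell).$$

Likewise $|1-a^+|^2\le Cq_e\|\nabla\psi_e\|_{Y_e^+}^2$. Applying Cauchy–Schwarz to $1=(1-a^+)+(a^+-a^-)+a^-$ gives $1\le(\kappa_e^{-1}+C_nq_e)c_e$. ∎

For $v$ in $H^1(G)$ or $H^1(M)$, let $v_e^\pm$ be its mean over $B_e^\pm$, and let $[v]_e=v_e^+-v_e^-$. By scaling,
$$(\rho_e^\pm)^{-2}\|v-v_e^\pm\|_{Y_e^\pm}^2+(\rho_e^\pm)^{-1}\|v-v_e^\pm\|_{B_e^\pm}^2\le C\|\nabla v\|_{Y_e^\pm}^2. \tag{6}$$
Lemma 5(a), admissibility and (6) give
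$$\|v\|_{D_e^+}^2\le2|D_e||v_e^+|^2+2\|v-v_e^+\|_{B_e^+}^2\le C(h+\rho)\big(\|v\|_{B_e^+}^2+\|\nabla v\|_{Y_e^+}^2\big).$$
Inserting this in (2) improves the bound on $\alpha$ to
$$\alpha(M)\le C(h+\rho). \tag{7}$$

## 4. Proof of Theorem 2

### Part (a)

Write $\mu=\mu_M$. Put $\zeta(s)=\max(2s-1,0)$, and define
$$z_e(v)=\zeta\big(|x-x_e^\pm|/\rho_e^\pm\big)(v-v_e^\pm)\ \text{ on }Y_e^\pm,\qquad z_e(v)=0\ \text{ on }T_e .$$
This function vanishes outside $W_e$, and $\|\nabla z_e(v)\|\le C\|\nabla v\|_{Y_e}$ by (6). For $u\in H^1(G)$ define
$$Lu=u\ \text{ on }G\setminus Y,\qquad Lu=u_e^-+[u]_e\psi_e+z_e(u)\ \text{ on }X_e. \tag{8}$$
The two expressions agree on $S_e^\pm$, so $Lu\in H^1(M)$.

Since $\sum c_e[u]_e^2\le\mathfrak q_\mu[\gamma u]\le C\|u\|_{H^1}^2$, we have $\|\nabla Lu\|_M\le C\|u\|_{H^1}$. The function $Lu-u$ vanishes on $S_e^\pm$, so Friedrichs' inequality gives $\|Lu-u\|_Y\le C\rho\|u\|_{H^1}$. Together with (2) and (7), this yields
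$$\|Lu-J^*u\|_M\le C(h+\rho)\|u\|_{H^1}. \tag{9}$$

Put $b_e(v)=\int_{X_e}\nabla\psi_e\cdot\nabla z_e(v)$. For $v\in H^1(M)$, the function $v-LJv$ vanishes on $S_e^\pm$. So (5) and Lemma 5(b) give
$$\int_{X_e}\nabla\psi_e\cdot\nabla v=c_e[v]_e+b_e(v),\qquad|b_e(v)|\le C(\rho c_e)^{1/2}\|\nabla v\|_{Y_e}.$$
Moreover $\mathfrak q_\mu(\gamma u,\gamma Jv)=\sum_e\big(c_e[u]_e[v]_e+s_e(u,v)\big)$, where
$$s_e(u,v)=c_e\sum_\pm\int(u-u_e^\pm)(v-v_e^\pm)\,d\sigma_{B_e^\pm}.$$
By (6), $|s_e(u,v)|\le C\rho\|\nabla u\|_{Y_e}\|\nabla v\|_{Y_e}$.

Let $\mathfrak a$ be the form of $A_\mu$. The terms $c_e[u]_e[v]_e$ cancel, and we obtain two identities:
$$\int_M\nabla Lu\cdot\nabla v-\mathfrak a(u,Jv)=\sum_e\Big([u]_eb_e(v)+\int_{Y_e}\nabla(z_e(u)-u)\cdot\nabla v-s_e(u,v)\Big),$$
$$\|\nabla Lu\|_M^2-\mathfrak a[u]=\sum_e\Big(2[u]_eb_e(u)+\|\nabla z_e(u)\|_{Y_e}^2-\|\nabla u\|_{Y_e}^2-s_e(u,u)\Big).$$
Put $E=\rho^{1/2}\|u\|_{H^1}+\|\nabla u\|_Y$. By Cauchy–Schwarz,
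$$\Big|\int_M\nabla Lu\cdot\nabla v-\mathfrak a(u,Jv)\Big|\le CE\|\nabla v\|_Y,\qquad\Big|\|\nabla Lu\|_M^2-\mathfrak a[u]\Big|\le CE^2. \tag{10}$$

Now let $\|f\|=1$, $u=R_\mu f$ and $u_M=R_MJ^*f$. Since $Y\subset G_\rho$, we have $E^2\le C(\rho+\eta(\rho))\le C\delta$. For $v\in H^1(M)$ the two resolvent equations give
$$\langle Lu-u_M,v\rangle_{H^1(M)}=\int_M\nabla Lu\cdot\nabla v-\mathfrak a(u,Jv)+(Lu-J^*u,v).$$
By (9) and (10), $\|Lu-u_M\|_{H^1(M)}\le C\delta^{1/2}$. This is the corrector estimate.

This error enters (1) squared. Applying (1) on $M$,
$$(S_Mf,f)=2(f,JLu)-\|Lu\|_{H^1(M)}^2+\|Lu-u_M\|_{H^1(M)}^2 .$$
By (9) and (10), both $(f,JLu)$ and $\|Lu\|_{H^1(M)}^2$ equal $(f,u)+O(\delta)$. Hence $|((S_M-R_\mu)f,f)|\le C\delta$, and $\|S_M-R_\mu\|\le C\delta$ by self-adjointness. Now use (3) and (7).

### Part (b)

The total masses are bounded and $\rho\to0$. So the atomic measures in (b) have the same weak limit points as $\mu_{M_k}\in\mathcal M_\Lambda$.

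Suppose $\mu_{M_k}\to\mu$. The forms $\mathfrak q_{\mu_{M_k}}$ are uniformly bounded and converge to $\mathfrak q_\mu$ on functions that are continuous on each copy of $\overline\Gamma$. By density they converge pointwise on $L^2(\Sigma)$. Lemma 4(b) and part (a) give $M_k\to A_\mu$.

Conversely, suppose $M_k\to A$. Then $A=A_\mu$ for every weak limit point $\mu$. The operator $A_\mu$ determines $\mu$, because for $u,v\in C^\infty(\mathbb R^n)$ its form on the pair $(u1_{\Omega^+},v1_{\Omega^-})$ equals $-\int u(x)v(y)\,d\mu$. So there is only one limit point.

### Part (c)

By (a) and (4), it suffices to show for $\mu,\nu\in\mathcal M_\Lambda$ that
$$\|R_\nu-R_\mu\|\le C(t+\Delta),\qquad\Delta=\Delta_{\mathcal P}(\nu,\mu).$$
Let $\Pi$ average over the pieces of $\mathcal P$ on each side. For $w\in H^1(G)$,
$$\|(1-\Pi)\gamma w\|_\Sigma^2\le Ct\|\nabla w\|_{G_{Ct}}^2. \tag{11}$$
Indeed, take a maximal $t$-separated set of points $p\in\Gamma$, and assign each piece to a ball $B(p,2t)$ containing it. The scaled trace–Poincaré inequality in a Lipschitz chart gives constants $a_p^\pm$ with
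$$\|w^\pm-a_p^\pm\|_{\Gamma\cap B(p,2t)}^2\le Ct\|\nabla w\|_{\Omega^\pm\cap B(p,Ct)}^2 .$$
The mean is the best constant on each piece, and the balls have bounded overlap. This proves (11) for small $t$. For $t$ bounded below, use the global inequality.

Let $\|f\|=1$, $u=R_\mu f$ and $V=\mathfrak q_\nu-\mathfrak q_\mu$. By (4) and (11), $\|(1-\Pi)\gamma u\|\le Ct$. For arbitrary $w$, (11) gives $\|(1-\Pi)\gamma w\|\le Ct^{1/2}\|w\|_{H^1}$.

Next, $|V(\Pi\varphi,\Pi\chi)|\le N[\varphi]^{1/2}N[\chi]^{1/2}$, where
$$N[\varphi]=\sum_{Q,Q'}|m_{QQ'}|(\varphi_Q^+-\varphi_{Q'}^-)^2\le2\int_\Gamma\omega\big((\varphi^+)^2+(\varphi^-)^2\big).$$
Here $N[\gamma u]\le C\Delta$ by (4), and $N[\gamma w]\le C\|w\|_{H^1}^2$. Since $V$ is bounded on $L^2(\Sigma)$, we conclude that
$$|V[\gamma u]|\le C(t+\Delta),\qquad|V(\gamma u,\gamma w)|\le C(t+\Delta)^{1/2}\|w\|_{H^1}.$$

Let $\|\cdot\|_\nu$ be the form norm of $A_\nu$. We have $\langle u-R_\nu f,w\rangle_\nu=V(\gamma u,\gamma w)$, so $\|u-R_\nu f\|_\nu^2\le C(t+\Delta)$. By (1),
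$$(R_\nu f,f)-(R_\mu f,f)=-V[\gamma u]+\|u-R_\nu f\|_\nu^2=O(t+\Delta).$$

### Part (d)

The function $(R_M-J^*R_AJ)1$ equals $1$ on $T$. Hence $\operatorname{dist}(M,A)^2\ge|T|/|M|$. Finally, $|M|\le|\Omega|+|\Gamma|$ and $|T|=\sum\kappa_eh_e^2\ge\sum c_eh_e^2$. ∎

## 5. Proof of Corollary 3

(a) By (E2) and the inradius bound, $d_e^{n-1}\le Ch_e\kappa_e\le Ch(\rho_e^\pm)^{n-1}$. So eventually $d_e\le\rho_e^\pm/4$. Since $c_e\le\kappa_e$, the sieves are then admissible with a fixed $\Lambda$.

The inradius bound, (E2) and (E4) give $\theta\to0$. By Lemma 5(c),
$$(1-C\theta)\kappa_e\le c_e\le\kappa_e. \tag{12}$$
So (E5) and Theorem 2(b) give $M_k\to A_K$. The eigenvalue condition in (E3) was not needed.

If $f_k$ is bounded and $Jf_k\rightharpoonup f$, then compactness of $R_{A_K}$ gives $JR_{M_k}f_k\to R_{A_K}f$ in $L^2$. This sequence is bounded in $H^1(G)$, so it converges weakly there.

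(b) We recall the example. Call a grid cube $Q$ of side $\varepsilon$ *good* if $Q\times(-\varepsilon,\varepsilon)\subset\Omega$. Each ordered pair $(Q,Q')$ of good cubes is joined by one passage, and there are no other passages. Every passage has length $h$, and
$$B_e^+\subset Q,\qquad B_e^-\subset Q',\qquad\rho_e^\pm\asymp\varepsilon^2,\qquad\kappa_e=K(x_e^+,x_e^-)\varepsilon^{2(n-1)}.$$

Let $\mathcal P$ be the partition of $\Gamma$ by the grid, and take $\nu=\mu_M$ and $\mu=K\,dx\,dy$. For good $Q,Q'$, (12) gives $|m_{QQ'}|\le C(\varepsilon+\theta)|Q||Q'|$.

A point $x\in\Gamma$ in a bad cube is within $C\varepsilon$ of some $y\in\partial\Omega$. The points $x,y$ lie on one of the Lipschitz boundaries $\partial\Omega^\pm$ and can be joined in it by a path of length at most $C\varepsilon$. This path meets $\partial\Gamma$. So the bad pieces lie in the $C\varepsilon$-neighbourhood $F$ of $\partial\Gamma$ in $\Gamma$.

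Since $\Gamma$ is Lipschitz, $\int_F\varphi^2\le C\varepsilon\|\varphi\|_{H^1(\Gamma)}^2$, and in particular $|F|\le C\varepsilon$. Therefore $\omega\le C(\varepsilon+\theta+1_F)$ and $\Delta_{\mathcal P}\le C(\varepsilon+\theta)$. Theorem 2(c) gives the upper bound. Theorem 2(d) gives the lower bound, because $\sum c_e\to\iint K>0$.

Finally, $|D_e|\asymp h\varepsilon^{2(n-1)}$. Thus $\theta\le C\varepsilon^2h^{-(n-2)/(n-1)}$ for $n\ge3$, and $\theta\le C\varepsilon^2|\log(h\varepsilon^2)|$ for $n=2$. If $h\ge\varepsilon$, both are $O(\varepsilon)$. ∎

## 6. Proof of Theorem 1

By (3), (ii) implies (i). We prove (i)⇒(iii)⇒(iv)⇒(ii).

### 6.1 Compactness, and (i)⇒(iii)

Let $h(M_k)\to0$. By Lemma 4(a), a subsequence of $S_{M_k}$ converges in norm to some $S$ with $0\le S\le1$. Then $S_{M_k}f\rightharpoonup Sf$ in $H^1(G)$.

If $\gamma w=0$, then $J^*w\in H^1(M_k)$. Testing with this function and passing to the limit gives
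$$\langle Sf,w\rangle_{H^1}=(f,w)\qquad(w\in\ker\gamma).$$
Hence $S$ is injective, and $A=S^{-1}-1\ge0$ satisfies condition 1 of the definition. By (3), $M_k\to A$ along the subsequence.

Since $JJ^*=1$, polynomial approximation gives $\|g(R_{M_k})-J^*g(S)J\|\to0$ for every $g\in C[0,1]$ with $g(0)=0$. In particular $Je^{-tH_{M_k}}J^*\to e^{-tA}$, so $e^{-tA}$ preserves positivity. Also
$$\|1-S_{M_k}1\|=\|JR_{M_k}1_T\|\le(h|\Gamma|)^{1/2}\to0 .$$
So $A1=0$, and $A$ is a Markov interface Laplacian. This proves (i)⇒(iii) and the last assertion of the theorem.

### 6.2 (iii)⇒(iv)

The form $\mathfrak a$ of $A$ is a Dirichlet form. We use these standard facts [FOT, §§1.3–1.4].

* The domain is stable under $u\mapsto u^\#$, and its bounded elements form an algebra.
* The truncations $u_N=\max(\min(u,N),-N)$ converge to $u$ in the form norm.
* There are symmetric measures $m_t\ge0$ on $G\times G$ with $(e^{-tA}u,v)=\int u(x)v(y)\,dm_t$.

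Since $e^{-tA}1=1$, for $u,v\in\operatorname{dom}\mathfrak a$ we have
$$\mathfrak a(u,v)=\lim_{t\to0}\frac1{2t}\int(u(x)-u(y))(v(x)-v(y))\,dm_t. \tag{13}$$

By condition 1 and self-adjointness, $C_c^\infty(G)\subset\operatorname{dom}A$ and $A=-\Delta$ there. So $H_0^1(G)\subset\operatorname{dom}\mathfrak a$, with $\mathfrak a=\mathcal D$ on it.

For $u\in\operatorname{dom}\mathfrak a$, the functional $w\mapsto(u,-\Delta w)=\mathfrak a(u,w)$ on $C_c^\infty(G)$ is $H^1$-bounded. Thus $u$ is the sum of an $H_0^1$ function and a harmonic function. In particular $u\in H^1_{\rm loc}(G)$, and $\mathfrak a(u,w)=\int\nabla u\cdot\nabla w$ for compactly supported $w\in H^1(G)$.

Let $u\in\operatorname{dom}\mathfrak a$ be bounded, and let $\chi\in C_c^\infty(G)$ with $0\le\chi\le1$. Then
$$\int\chi|\nabla u|^2=\mathfrak a(u,\chi u)-\tfrac12\mathfrak a(u^2,\chi).$$
Expanding the right side by (13) gives
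$$\mathfrak a[u]-\int\chi|\nabla u|^2=\lim_{t\to0}\frac1{2t}\int\Big(1-\frac{\chi(x)+\chi(y)}2\Big)(u(x)-u(y))^2dm_t .$$
This expression is non-negative and does not increase when $u$ is replaced by $u^\#$. Let $\chi\uparrow1$. We find that $u\in H^1(G)$, and that $\mathfrak b=\mathfrak a-\mathcal D$ satisfies
$$0\le\mathfrak b[u^\#]\le\mathfrak b[u].$$
Both conclusions extend to all of $\operatorname{dom}\mathfrak a$. Indeed, the truncations $u_N$ converge in the form norm, hence in $H^1$, and $(u_N)^\#=u^\#$ for $N\ge1$.

Now let $w\in\ker\gamma$, and put $u=1_{[0,N]}(A)w$. Then
$$\mathfrak a[u]=(Au,w)=\mathcal D(u,w)\le\mathfrak a[u]^{1/2}\mathcal D[w]^{1/2}.$$
Letting $N\to\infty$ shows that $w\in\operatorname{dom}\mathfrak a$ and $\mathfrak b[w]=0$. By Cauchy–Schwarz, $\mathfrak b[u]$ therefore depends only on $\gamma u$.

Put $\mathfrak q[\gamma u]=\mathfrak b[u]$ for $u\in\operatorname{dom}\mathfrak a$, and $\mathfrak q=\infty$ elsewhere. Since $\mathfrak a[1]=0$ and $\gamma(u^\#)=(\gamma u)^\#$, this proves (iv).

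### 6.3 (iv)⇒(ii)

Let $\mathcal C$ be the set of resolvents $R_A$ for which (ii) holds. By a diagonal argument, $\mathcal C$ is closed in operator norm. We enlarge its known part in four steps.

**Step 1. $R_\mu\in\mathcal C$ for every $\Lambda$ and every $\mu\in\mathcal M_\Lambda$.**

Put $\lambda=4\cdot3^{n-1}\Lambda$. Consider a round passage of length $r$ and cross-sectional area $\lambda r^n$, attached at the centres of two half-balls of radius $r$. Its radius is $o(r)$ as $r\to0$. Also $\kappa=\lambda r^{n-1}$ and $\kappa q\to0$. By Lemma 5(c), its conductance satisfies $\kappa/2\le c\le\kappa$ for small $r$.

Let $\mathcal Q_k$ be the family of dyadic cubes of side $2^{-k}$ whose closures lie in $\Gamma$. For $Q,Q'\in\mathcal Q_k$, use $\lfloor\mu(Q\times Q')/c\rfloor$ copies of this cell, with $B_e^+\subset Q$ and $B_e^-\subset Q'$.

The number of ends in $Q$, counting both signs, is at most $2\Lambda|Q|/c\le|Q|(3r)^{1-n}$. For small $r$, the cube $Q$ contains that many disjoint discs of radius $r$, and their half-balls lie in $G$. So the construction is possible.

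Choose $r=r_k\to0$ so small that, in addition, $c\,(\#\mathcal Q_k)^2\to0$. The resulting round sieves are admissible with a fixed constant. Their total hole area is $O(r_k)$, so their size tends to zero.

The rounding errors have total mass at most $c\,(\#\mathcal Q_k)^2$, and the cubes exhaust $\Gamma$. Hence $\sum c_e\delta_{(x_e^+,x_e^-)}\to\mu$ weakly. Theorem 2(b) completes the step.

**Step 2. Couplings within one side.**

Let $Q,Q'\subset\Sigma$ have positive area, each lying in one side. Put $v_Q(\varphi)=\int(\varphi-\varphi_Q)^2d\sigma_Q$. If $Q$ and $Q'$ lie on opposite sides, define
$$\mathfrak e_{QQ'}[\varphi]=\iint(\varphi(x)-\varphi(y))^2d\sigma_Q\,d\sigma_{Q'}=(\varphi_Q-\varphi_{Q'})^2+v_Q+v_{Q'}.$$
If they lie on the same side, define
$$\mathfrak e_{QQ'}[\varphi]=2\min_{s\in\mathbb R}\int(\varphi-s)^2d(\sigma_Q+\sigma_{Q'})=(\varphi_Q-\varphi_{Q'})^2+2v_Q+2v_{Q'}.$$

We claim that $R_{\mathfrak e}\in\mathcal C$ for every finite sum $\mathfrak e=\sum_ja_j\mathfrak e_{Q_jQ_j'}$ with $a_j\ge0$. The idea is the series law for resistors. We connect two sets on one side to a tiny disc on the other side, which acts as a free junction because its capacity is small.

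For each same-side pair $j$ choose a point $p_j$ on the opposite side, with all $p_j$ distinct. Let $Z_{j,r}$ be the disc of radius $r$ about $p_j$ in that side. Define $\mathfrak e_r$ by replacing each same-side form $\mathfrak e_{Q_jQ_j'}$ in $\mathfrak e$ with
$$2\iint(\varphi(x)-\varphi(y))^2\,d(\sigma_{Q_j}+\sigma_{Q_j'})(x)\,d\sigma_{Z_{j,r}}(y).$$
Now only opposite sides are coupled, so $\mathfrak e_r=\mathfrak q_{\mu_r}$ for a measure $\mu_r$ with bounded density. By Step 1, $R_{\mathfrak e_r}\in\mathcal C$. Taking $s=\varphi(y)$ in the minimum shows $\mathfrak e_r\ge\mathfrak e$. Hence $R_{\mathfrak e_r}\le R_{\mathfrak e}$.

For the reverse bound, define a cut-off $\chi_{j,r}$ on the side of $p_j$. It equals $1$ for $|x-p_j|\le r$, equals $0$ for $|x-p_j|\ge\sqrt r$, and is affine in $\log|x-p_j|$ in between. Extend it by zero to the other side. Since $n\ge2$, $\|\chi_{j,r}\|_{H^1}\to0$ as $r\to0$. For small $r$ these functions have disjoint supports.

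Given a bounded $u\in H^1(G)$, put
$$s_j=\tfrac12\big((\gamma u)_{Q_j}+(\gamma u)_{Q_j'}\big),\qquad u_r=u+\sum_j\chi_{j,r}(s_j-u).$$
Then $u_r\to u$ in $H^1(G)$, and $\gamma u_r=s_j$ on $Z_{j,r}$. So the $j$-th replaced form, evaluated at $\gamma u_r$, equals
$$2\int(\gamma u_r-s_j)^2d(\sigma_{Q_j}+\sigma_{Q_j'})\longrightarrow\mathfrak e_{Q_jQ_j'}[\gamma u].$$
Thus $\mathfrak e_r[\gamma u_r]\to\mathfrak e[\gamma u]$. By (1),
$$\liminf_{r\to0}(R_{\mathfrak e_r}f,f)\ge2(f,u)-\|u\|_{H^1}^2-\mathfrak e[\gamma u].$$
Bounded functions are dense in $H^1(G)$, so the supremum of the right side is $(R_{\mathfrak e}f,f)$. Therefore $R_{\mathfrak e_r}\to R_{\mathfrak e}$ weakly, and in norm by Lemma 4(a). This proves the claim.

**Step 3. Bounded Markov forms.**

Let $P$ be a bounded, self-adjoint, positivity-preserving operator on $L^2(\Sigma)$ with $P1=1$. Let $\beta>0$ and $\mathfrak p[\varphi]=\beta(\varphi,\varphi-P\varphi)$. We show that $R_{\mathfrak p}\in\mathcal C$.

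Partition each side by a cubical grid, and let $\Pi$ average over the pieces. The numbers $a_{QQ'}=\beta(1_Q,P1_{Q'})$ are symmetric and non-negative, and $\sum_{Q'}a_{QQ'}=\beta|Q|$. Summing over unordered pairs of distinct pieces,
$$\mathfrak p[\Pi\varphi]=\sum_{\{Q,Q'\}}a_{QQ'}(\varphi_Q-\varphi_{Q'})^2 .$$
Hence $\mathfrak e=\sum_{\{Q,Q'\}}a_{QQ'}\mathfrak e_{QQ'}$ satisfies
$$0\le\mathfrak e[\varphi]-\mathfrak p[\Pi\varphi]\le2\beta\sum_Q|Q|v_Q(\varphi)=2\beta\|\varphi-\Pi\varphi\|^2 .$$
As the mesh tends to zero, these forms stay uniformly bounded and converge pointwise to $\mathfrak p$. Step 2 and Lemma 4(b) give $R_{\mathfrak p}\in\mathcal C$.

**Step 4. The general case.**

Let $\mathfrak a=\mathcal D+\mathfrak q\circ\gamma$ be as in (iv). We use a Moreau–Yosida approximation. Since $\mathfrak q$ is not assumed closable in $L^2(\Sigma)$, we first add a small multiple of the bulk energy.

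Fix $\tau\in(0,1)$ and put $\mathfrak b_\tau[w]=\mathfrak q[\gamma w]+\tau\mathcal D[w]$. For $\beta>0$ and $\varphi\in L^2(\Sigma)$ define
$$\mathfrak p_\beta[\varphi]=\min_{w\in\operatorname{dom}\mathfrak a}\big(\mathfrak b_\tau[w]+\beta\|\gamma w-\varphi\|^2\big).$$
Every component of $G$ borders an open part of $\Gamma$, because $\Omega$ is connected. Compactness of the embedding therefore gives $\|w\|^2\le C(\mathcal D[w]+\|\gamma w\|^2)$. So $\mathfrak b_\tau[w]+\beta\|\gamma w\|^2$ is equivalent to $\|w\|_{\mathfrak a}^2$.

Consequently the minimizer $W_\beta\varphi$ exists, is unique, and depends linearly and boundedly on $\varphi$. With $P=\gamma W_\beta$, it satisfies
$$\mathfrak b_\tau(W_\beta\varphi,w)+\beta(P\varphi,\gamma w)=\beta(\varphi,\gamma w)\qquad(w\in\operatorname{dom}\mathfrak a).$$
Taking $w=W_\beta\varphi'$ shows that $P$ is self-adjoint and that $\mathfrak p_\beta[\varphi]=\beta(\varphi,\varphi-P\varphi)$.

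Since $\mathfrak b_\tau[1]=0$, we have $P1=1$. If $0\le\varphi\le1$, then $(W_\beta\varphi)^\#$ is also a minimizer, so $0\le P\varphi\le1$. By Step 3, $R_{\mathfrak p_\beta}\in\mathcal C$.

By Lemma 4(a), $R_{\mathfrak p_\beta}$ converges in norm to some $S\in\mathcal C$ along a sequence $\beta\to\infty$. We claim that
$$(1+\tau)^{-1}R_A\le S\le R_A. \tag{14}$$

Choosing $w=u$ in the minimum gives $\mathcal D[u]+\mathfrak p_\beta[\gamma u]\le(1+\tau)\mathfrak a[u]$. By (1), this proves the left inequality.

For the right inequality, fix $f$ and put $u_\beta=R_{\mathfrak p_\beta}f$ and $w_\beta=W_\beta\gamma u_\beta$. Then
$$\|u_\beta\|_{H^1}^2+\mathfrak b_\tau[w_\beta]+\beta\|\gamma w_\beta-\gamma u_\beta\|^2\le\|f\|^2 .$$
Along a subsequence, $u_\beta\rightharpoonup u=Sf$ in $H^1(G)$ and $w_\beta\rightharpoonup w$ in $\operatorname{dom}\mathfrak a$, with $\gamma w=\gamma u$. The form $\mathfrak q\circ\gamma$ is non-negative and continuous on $\operatorname{dom}\mathfrak a$, hence weakly lower semicontinuous. Therefore
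$$\mathfrak q[\gamma u]=\mathfrak q[\gamma w]\le\liminf\mathfrak p_\beta[\gamma u_\beta]<\infty .$$
So $u\in\operatorname{dom}\mathfrak a$, and by (1),
$$(Sf,f)=\lim\big(2(f,u_\beta)-\|u_\beta\|_{H^1}^2-\mathfrak p_\beta[\gamma u_\beta]\big)\le2(f,u)-\|u\|_{\mathfrak a}^2\le(R_Af,f).$$

This proves (14), so $\|S-R_A\|\le\tau$. Since $\tau$ is arbitrary and $\mathcal C$ is closed, $R_A\in\mathcal C$. ∎

## 7. Boundary conditions

In the Robin-type model of [EK, §5], $\Gamma$ is a flat, relatively open part of $\partial\Omega$, and both ends of each passage are glued to $\Gamma$. Take $G=\Omega$ and $\Sigma=\Gamma^+=\Gamma^-=\Gamma$, and require all holes, and all half-balls, to be disjoint.

Parts (a) and (d) of Theorem 2 and the "if" direction of (b) then hold with the same proofs. So does Theorem 1. The count in Step 1 already includes both ends of each passage. In Step 2 the first definition of $\mathfrak e_{QQ'}$ serves for all pairs, so no junctions are needed.

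Thus short handles along $\Gamma$ realize exactly the self-adjoint conservative Markov boundary conditions on $\Gamma$.
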